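\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sign}{sgn}
\DeclareMathOperator{\real}{Re}
\newcommand{\Hop}{\mathcal{H}}

\title{A Short Construction of Highest Cusped Waves\\ for the Fractional KdV Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof, without computer assistance, of Dahne's
  theorem that the fractional KdV equation of any order
  \(\alpha \in (-1, 0)\) has a highest periodic traveling wave with a
  cusp of the form \(c - \nu_{\alpha}|x|^{-\alpha}\). A single
  argument covers all \(\alpha\) and gives the remainder
  \(\mathcal{O}(|x|)\). The wave comes from Schauder's theorem, the
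  leading coefficient from Jensen's inequality and the remainder from
  a Neumann series.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
We study the highest periodic traveling waves of the fractional
Korteweg-de Vries (KdV) equations
\begin{equation}
  \label{eq:fkdv}
  f_{t} + ff_{x} + |D|^{\alpha}f_{x} = 0,\qquad x \in \mathbb{T} = \mathbb{R} / 2\pi\mathbb{Z}.
\end{equation}
The operator \(|D|^{\alpha}\) multiplies the \(n\)th Fourier
coefficient by \(|n|^{\alpha}\) for \(n \neq 0\) and annihilates
constants. Up to signs, the family contains the KdV
(\(\alpha = 2\)), Benjamin-Ono (\(\alpha = 1\)) and Burgers-Hilbert
(\(\alpha = -1\)) equations. Throughout we take
\(\alpha \in (-1, 0)\). The profile of a traveling wave
\(f(x, t) = \varphi(x - ct)\) satisfies
\begin{equation}
  \label{eq:wave}
  -c\varphi' + \tfrac{1}{2}(\varphi^{2})' + |D|^{\alpha}\varphi' = 0
\end{equation}
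in the sense of distributions. The wave is called highest if
\(\max \varphi = c\), the level at which the equation degenerates.

The model for results about such waves is the Stokes conjecture on the
\(120^{\circ}\) corner of the highest water wave, proved by Amick,
Fraenkel and Toland~\cite{AFT} and independently by Plotnikov. For the
Whitham equation, Ehrnstr\"om and Wahl\'en~\cite{EW} found a highest
cusped wave at the end of a global bifurcation branch. Their approach
was carried over to~\eqref{eq:fkdv} by Bruell and Dhara~\cite{BD} for
\(\alpha < -1\) and by Hildrum and Xue~\cite{HX} for
\(\alpha \in (-1, 0)\), and to inhomogeneous symbols by
\O{}rke~\cite{Orke}. For \(\alpha \in (-1, 0)\) it shows that
\((c - \varphi(x)) / |x|^{-\alpha}\) stays between two positive
constants near the crest, but not that this quotient converges.

Two methods have been used to obtain the limit. The first perturbs a
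very accurate approximate solution and checks the necessary bounds by
computer. It was introduced for the Whitham equation by Enciso,
G\'omez-Serrano and Vergara~\cite{EGV}, and was applied to the
Burgers-Hilbert equation by Dahne and G\'omez-Serrano~\cite{DG} and to
all \(\alpha \in (-1, 0)\) by Dahne~\cite{Dahne}. The last proof uses
about \(72\,000\) subintervals in \(\alpha\) and separate
constructions near the two endpoints. The second method, due to
Ehrnstr\"om, M\ae{}hlen and Varholm~\cite{EMV}, derives inequalities
between the upper and lower limits of the quotient. They treat kernels
of order \(-1/2\) and \(-1\), and point out that the method breaks
down for orders between approximately \(-1/3\) and \(0\).
Lien~\cite{Lien} extended it to orders in \((-1, -0.35]\) with the
help of interval arithmetic, and found the asymptotics of all
derivatives. These limit theorems come with no rate of convergence.

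We give a self-contained analytic proof of the following form of
\cite[Theorem 1.1]{Dahne}.
\begin{theorem}
  \label{thm:main}
  Let \(\alpha \in (-1, 0)\) and \(c \in \mathbb{R}\). Equation
  \eqref{eq:wave} has a continuous, even, \(2\pi\)-periodic solution
  \(\varphi\), strictly decreasing on \([0, \pi]\), such that
  \begin{equation*}
    \varphi(x) = c - \nu_{\alpha}|x|^{-\alpha} + \mathcal{O}(|x|) \quad\text{as } x \to 0,
  \end{equation*}
  where
  \begin{equation}
    \label{eq:nu}
    \nu_{\alpha}
    = \frac{2\Gamma(2\alpha)\cos(\pi\alpha)}{\Gamma(\alpha)\cos\left(\frac{\pi}{2}\alpha\right)}
    = \frac{\Gamma(1 - \alpha)}{\Gamma(1 - 2\alpha)\cos\left(\frac{\pi}{2}\alpha\right)} > 0.
  \end{equation}
  At \(\alpha = -1/2\) the first quotient is understood as a limit.
\end{theorem}
\begin{remark}
  The remainder in~\cite{Dahne} is \(\mathcal{O}(|x|^{p})\) for a
  certain \(p \in (-\alpha, 1]\), with \(p < 1\) when
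  \(\alpha < -0.33\). Here \(p = 1\) for every \(\alpha\); see also
  Remark~\ref{remark:exponent}. Moreover, we prove the expansion for
  every nonconstant, continuous, even, \(2\pi\)-periodic solution that
  is nonincreasing on \([0, \pi]\) and has \(\varphi(0) = c\). It
  therefore holds for the highest fractional KdV waves of~\cite{HX} as
  well.
\end{remark}
\begin{remark}
  In~\cite{Dahne} the dispersive term is written on the right-hand
  side, but the computations use the symbol \(-|n|^{\alpha}\), see
  \cite[Sections 3 and 11]{Dahne}. The equation solved there is
  therefore~\eqref{eq:wave}. For the opposite sign of the dispersive
  term the wave is \(2c - \varphi\), and the cusp points downwards.
\end{remark}

The proof has three steps, all formulated for \(u = c - \varphi\).
First, we solve the integrated equation for \(u\) by taking a square
root. The resulting map preserves monotonicity, and Schauder's theorem
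gives a nonzero fixed point. Second, let \(U\) and \(V\) be the ratios
of \(u\) and \(u'\) to their expected leading terms. Up to a small
error, the differentiated equation says that \(UV\) is an average of
dilates of \(V\). Jensen's inequality for \(z - 1 - \log z\) then
shows that \((U - 1)^{2} / x\) is integrable at zero, which forces
\(U \to 1\). This is the main step. Third, we linearize at \(U = 1\).
The linear operator \(T\) that appears is a convolution in \(\log x\)
with an explicit symbol. Whereas~\cite{Dahne} needs the corresponding
operator to have norm less than one, we only need this for the
spectral radius, which can be read off from the symbol.

Several ingredients are borrowed. The use of the monotonicity and
convexity of the kernel, and the two-sided bound for \(u\), go back
to~\cite{EW} and, for the present kernel, to~\cite{HX}. The rescaled
kernel \(\Phi\) and the exact solution \(\nu_{\alpha}|x|^{-\alpha}\)
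on the line appear in~\cite{EMV}. The operator \(T\) is a scale
invariant version of the operator \(T_{\alpha}\) of~\cite{Dahne}.
Fixed point arguments in cones are classical for water
waves~\cite{KN}, and the corner in~\cite{AFT} is also identified
through an integral inequality. The function \(z - 1 - \log z\) is
Volterra's Lyapunov function, and applying a convex function to the
ratio of two solutions is the idea of the relative entropy
method~\cite{MMP}. We are not aware of an earlier use of that idea for
highest waves.

Section~\ref{sec:reduction} sets up the fixed point problem and
Section~\ref{sec:kernel} describes its kernel. The solution is
constructed in Section~\ref{sec:construction} and estimated in
Section~\ref{sec:bounds}. Section~\ref{sec:coefficient} identifies the
leading coefficient, Section~\ref{sec:T} treats the linear operator
and Section~\ref{sec:proof} completes the proof. Two explicit
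integrals are computed in Appendix~\ref{sec:integrals}.

\section{Reduction to a fixed point problem}
\label{sec:reduction}
From now on we write \(s = -\alpha \in (0, 1)\) and
\(\nu = \nu_{\alpha}\). Constants may depend on \(s\) and on the
solution under consideration, and \(C\) may change from line to line.
For a continuous \(2\pi\)-periodic function \(f\) let
\begin{equation*}
  \Hop[f](x) = |D|^{-s}f(x) - |D|^{-s}f(0).
\end{equation*}
If \(u\) is a continuous \(2\pi\)-periodic solution of
\begin{equation}
  \label{eq:main}
  \tfrac{1}{2}u^{2} = \Hop[u],
\end{equation}
then differentiation shows that \(\varphi = c - u\)
solves~\eqref{eq:wave}, for any \(c\). Conversely, a continuous
periodic solution of~\eqref{eq:wave} with \(\varphi(0) = c\) gives a
solution of~\eqref{eq:main}. We work in the cone
\begin{equation*}
  X = \{f \in C(\mathbb{T}) : f \text{ is even},\ f(0) = 0,\ f \text{ is nondecreasing on } [0, \pi]\},
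\end{equation*}
with the uniform norm. We will see in Lemma~\ref{lemma:Q} that
\(\Hop\) maps \(X\) into itself. The solutions of~\eqref{eq:main} in
\(X\) are therefore the fixed points of
\begin{equation*}
  G : X \to X,\qquad G[f] = \sqrt{2\Hop[f]}.
\end{equation*}

\section{The kernel of \(\Hop\)}
\label{sec:kernel}
Let
\(\kappa = \left(2\Gamma(s)\cos\left(\frac{\pi}{2}s\right)\right)^{-1}\).
We have the classical improper integral
\begin{equation}
  \label{eq:riesz}
  \kappa\int_{\mathbb{R}}|y|^{s - 1}e^{i\xi y}\ dy = |\xi|^{-s},\qquad \xi \neq 0.
\end{equation}
Define
\begin{equation*}
  K(x) = \kappa|x|^{s - 1} + R(x),\qquad
  R(x) = \kappa\sum_{n \neq 0}\left(|x + 2\pi n|^{s - 1} - |2\pi n|^{s - 1}\right).
\end{equation*}
The terms of the series are \(\mathcal{O}(|n|^{s - 2})\), locally
uniformly in \(x\). The function \(R\) is even and smooth on
\((-2\pi, 2\pi)\), and \(K\) is even, \(2\pi\)-periodic and locally
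integrable. Termwise differentiation gives \(K'' > 0\) on
\((0, 2\pi)\), and \(K'(\pi) = 0\) by symmetry. Hence \(K'\) is
negative and increasing on \((0, \pi)\).

Termwise integration and~\eqref{eq:riesz} give
\(\int_{-\pi}^{\pi}K(x)\cos(nx)\ dx = n^{-s}\) for \(n \geq 1\), so
\(\pi K\) is the Clausen function of order \(s\) up to an additive
constant. Consequently, for \(f \in C(\mathbb{T})\),
\begin{equation}
  \label{eq:H-K}
  \Hop[f](x) = \int_{-\pi}^{\pi}(K(x - y) - K(y))f(y)\ dy
  = \kappa\int_{\mathbb{R}}\left(|x - y|^{s - 1} - |y|^{s - 1}\right)f(y)\ dy,
\end{equation}
where the last integral converges absolutely. For even \(f\) and all
\(x > 0\) this becomes
\begin{equation}
  \label{eq:H-Phi}
  \Hop[f](x) = x^{s}\int_{0}^{\infty}\Phi(t)f(xt)\ dt,\qquad
  \Phi(t) = \kappa\left(|t - 1|^{s - 1} + (t + 1)^{s - 1} - 2t^{s - 1}\right).
\end{equation}
Since \(\Phi(t) = \mathcal{O}(t^{s - 3})\) at infinity,
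\(\Phi(t)t^{a}\) is integrable for \(0 \leq a < 2 - s\). This range
includes \(a = s\) and \(a = 1\).

The function \(\Phi\) changes sign. Positivity is recovered by
differentiating, which leads to the symmetric kernels
\begin{equation*}
  Q(x, y) = K(x - y) - K(x + y),\qquad
  Q_{0}(x, y) = \kappa\left(|x - y|^{s - 1} - (x + y)^{s - 1}\right).
\end{equation*}
\begin{lemma}
  \label{lemma:Q}
  The kernel \(Q\) is positive on \((0, \pi)^{2}\), and there is
  \(b_{0} > 0\) such that
  \begin{equation}
    \label{eq:Q-lower}
    Q(x, y) \geq b_{0}\theta r^{s - 1}
    \quad\text{whenever } 0 < \theta < 1,\ 0 < r \leq 1 \text{ and } x, y \in [\theta r, r].
  \end{equation}
  For \(f \in X\) the function \(\Hop[f]\) is absolutely continuous
  and belongs to \(X\), with
  \begin{equation}
    \label{eq:H-Q}
    \Hop[f]'(x) = \int_{0}^{\pi}Q(x, y)\ df(y) \quad\text{for a.e. } x \in (0, \pi).
  \end{equation}
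\end{lemma}
\begin{proof}
  For \(x, y \in (0, \pi)\) we have
  \(|x - y| < \min(x + y, 2\pi - x - y) \leq \pi\). Since \(K\) is
  strictly decreasing on \((0, \pi]\), this gives \(Q > 0\), with
  \(Q = +\infty\) on the diagonal.

  The function \(-z^{2 - s}K'(z)\) is continuous and positive on
  \((0, 2]\) and tends to \(\kappa(1 - s)\) at zero, so it has a
  positive lower bound there. Thus, for some \(b_{0} > 0\) and all
  \(0 < y < x \leq 1\),
  \begin{equation*}
    Q(x, y) = -\int_{x - y}^{x + y}K'(z)\ dz \geq -2yK'(2x) \geq b_{0}yx^{s - 2}.
  \end{equation*}
  By symmetry this implies~\eqref{eq:Q-lower}.

  If \(f \in X\), then \(df\) is a finite odd measure on
  \(\mathbb{T}\) without atoms. By~\eqref{eq:H-K} the distributional
  derivative of \(\Hop[f]\) is the integrable function \(K * df\),
  which is~\eqref{eq:H-Q}. It is nonnegative on \((0, \pi)\), so
  \(\Hop[f] \in X\).
\end{proof}

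We also need two explicit integrals, which are computed in
Appendix~\ref{sec:integrals}.
\begin{lemma}
  \label{lemma:integrals}
  For \(0 < \real\beta < 2 - s\) we have
  \begin{equation}
    \label{eq:M}
    M(\beta) := \int_{0}^{\infty}\Phi(t)t^{\beta}\ dt
    = \frac{\Gamma(1 + \beta)}{\Gamma(1 + \beta + s)} \cdot
    \frac{\sin\left(\frac{\pi}{2}\beta\right)}{\sin\left(\frac{\pi}{2}(\beta + s)\right)}.
  \end{equation}
  In particular \(M(s) = \nu / 2\). Furthermore,
  \(k(t) = \nu^{-1}Q_{0}(1, t)t^{s - 1}\) is a probability density on
  \((0, \infty)\).
\end{lemma}

\section{Construction of \(u\)}
\label{sec:construction}
We use Schauder's theorem in the form~\cite[Corollary 11.2]{GT}: a
continuous map of a nonempty closed convex subset of a Banach space
into itself has a fixed point if its image is relatively compact. The
first Fourier coefficient will keep us away from the fixed point
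\(0\).

\begin{proposition}
  \label{prop:existence}
  Equation~\eqref{eq:main} has a nonzero solution \(u \in X\).
\end{proposition}
\begin{proof}
  Let
  \begin{equation*}
    A = 2\int_{0}^{\infty}|\Phi(t)|t^{s}\ dt,\qquad
    X_{A} = \{f \in X : f(x) \leq A|x|^{s} \text{ for all } x \in \mathbb{R}\}.
  \end{equation*}
  The functions in \(X_{A}\) take values in \([0, B]\), where
  \(B = \max(1, A\pi^{s})\). For \(f \in X_{A}\),
  formula~\eqref{eq:H-Phi} gives \(2\Hop[f](x) \leq A^{2}|x|^{2s}\),
  so \(G(X_{A}) \subseteq X_{A}\). Convolution with the integrable
  function \(K\) is compact on \(C(\mathbb{T})\) by the
  Arzel\`a-Ascoli theorem, and the square root is uniformly
  continuous. Hence \(G\) is continuous and \(G(X_{A})\) is relatively
  compact.

  Consider the continuous linear functional \(\ell\) given on \(X\) by
  \begin{equation*}
    \ell(f) = -\int_{0}^{\pi}f(x)\cos x\ dx = \int_{0}^{\pi}\sin x\ df(x) \geq 0.
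  \end{equation*}
  We have \(\ell(\Hop[f]) = \ell(f)\), because \(|n|^{-s} = 1\) for
  \(n = \pm 1\). Let \(f \in X_{A}\) and \(h = G[f]\). Then
  \begin{equation}
    \label{eq:ell}
    \ell(f) = \ell\left(\tfrac{1}{2}h^{2}\right) = \int_{0}^{\pi}h(x)\sin x\ dh(x) \leq h(\pi)\ell(h).
  \end{equation}
  For \(y \in (0, \pi)\) the sine is at least \(\sin y\) between \(y\)
  and \(\pi / 2\), so \(|f(y) - f(\pi / 2)| \leq \ell(f) / \sin y\).
  Since \(\Hop\) annihilates constants, \eqref{eq:H-K} gives
  \begin{equation*}
    h(\pi)^{2} = 2\Hop[f - f(\pi / 2)](\pi)
    \leq 4\int_{0}^{\pi}|K(\pi - y) - K(y)|\min\left(B, \frac{\ell(f)}{\sin y}\right)\ dy.
  \end{equation*}
  By dominated convergence there is \(\delta > 0\), independent of
  \(f\), such that \(\ell(f) \leq \delta\) implies \(h(\pi) \leq 1\).
  After decreasing \(\delta\), the closed convex set
  \begin{equation*}
    Y = \{f \in X_{A} : \ell(f) \geq \delta / B\}
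  \end{equation*}
  contains the function equal to \(A|x|^{s}\) on \([-\pi, \pi]\).

  Let \(f \in Y\). If \(\ell(f) \leq \delta\), then~\eqref{eq:ell}
  gives \(\ell(h) \geq \ell(f) \geq \delta / B\). If
  \(\ell(f) > \delta\), it gives
  \(\ell(h) \geq \ell(f) / B \geq \delta / B\). Thus
  \(G(Y) \subseteq Y\), and Schauder's theorem gives a fixed point in
  \(Y\). It is nonzero because \(0 \notin Y\).
\end{proof}

\section{Bounds for \(u\) and \(u'\)}
\label{sec:bounds}
In the rest of the paper \(u\) is any nonzero solution
of~\eqref{eq:main} in \(X\). By Lemma~\ref{lemma:Q}, \(u^{2}\) is
absolutely continuous with positive derivative a.e.\ on \((0, \pi)\).
Hence \(u\) is strictly increasing on \([0, \pi]\) and locally
absolutely continuous on \((0, \pi]\). Being monotone and continuous,
it is absolutely continuous on all of \([0, \pi]\), and
\begin{equation}
  \label{eq:derivative}
  u(x)u'(x) = \int_{0}^{\pi}Q(x, y)u'(y)\ dy \quad\text{for a.e. } x \in (0, \pi).
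\end{equation}

\begin{lemma}
  \label{lemma:bounds}
  There are positive constants \(B_{1}\), \(b_{1}\) and \(b_{2}\) such
  that
  \begin{equation*}
    u(x) \leq B_{1}x^{s} \text{ on } (0, \infty),\qquad
    u(x) \geq b_{1}x^{s} \text{ on } (0, 1],\qquad
    u'(x) \geq b_{2}x^{s - 1} \text{ a.e.\ on } (0, 1).
  \end{equation*}
\end{lemma}
\begin{proof}
  For \(\epsilon > 0\) let
  \(m_{\epsilon} = \sup_{x > 0}u(x) / (\epsilon + x^{s}) < \infty\).
  With \(B_{1} = 2\int_{0}^{\infty}|\Phi(t)|(1 + t^{s})\ dt\),
  formula~\eqref{eq:H-Phi} gives
  \(u(x)^{2} \leq B_{1}m_{\epsilon}x^{s}(\epsilon + x^{s})\). Hence
  \(m_{\epsilon}^{2} \leq B_{1}m_{\epsilon}\), and the first bound
  follows as \(\epsilon \to 0\).

  For \(0 < r \leq 1\) let \(d = u(r) - u(r / 2) > 0\).
  Integrating~\eqref{eq:derivative} over \([r / 2, r]\) and
  using~\eqref{eq:Q-lower} with \(\theta = 1/2\), we get
  \begin{equation*}
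    u(r)d \geq \int_{r / 2}^{r}u(x)u'(x)\ dx \geq \frac{b_{0}}{4}r^{s}d.
  \end{equation*}
  This is the second bound, with \(b_{1} = b_{0} / 4\).

  Finally, define \(\theta \in (0, 1)\) by
  \(B_{1}\theta^{s} = b_{1} / 2\). By~\eqref{eq:derivative}
  and~\eqref{eq:Q-lower}, for a.e.\ \(x \in (0, 1)\),
  \begin{equation*}
    B_{1}x^{s}u'(x) \geq u(x)u'(x) \geq b_{0}\theta x^{s - 1}(u(x) - u(\theta x))
    \geq \tfrac{1}{2}b_{0}b_{1}\theta x^{2s - 1}. \qedhere
  \end{equation*}
\end{proof}

\section{Evaluation of the leading coefficient}
\label{sec:coefficient}
For \(x > 0\) put
\begin{equation*}
  U(x) = \frac{u(x)}{\nu x^{s}},\qquad
  W(x) = U(x) - 1,\qquad
  V(x) =
  \begin{cases}
    u'(x) / (\nu s x^{s - 1}) & \text{if } x < 1,\\
    1 & \text{if } x \geq 1.
  \end{cases}
\end{equation*}
By Lemma~\ref{lemma:bounds}, \(U\) is bounded on \((0, \infty)\) and
bounded away from zero on \((0, 1]\), while \(V\) is bounded away from
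zero a.e. Differentiating \(u = \nu x^{s}U\) gives
\begin{equation}
  \label{eq:U-V}
  V = U + \frac{x}{s}U' \quad\text{a.e.\ on } (0, 1).
\end{equation}
With the probability density \(k\) of Lemma~\ref{lemma:integrals} we
define the averaging operator
\begin{equation*}
  P[f](x) = \int_{0}^{\infty}k(t)f(xt)\ dt.
\end{equation*}

\begin{lemma}
  \label{lemma:average}
  For a.e.\ \(x \in (0, 1/2)\) we have
  \(|U(x)V(x) - P[V](x)| \leq Cx^{2 - 2s}\).
\end{lemma}
\begin{proof}
  Let \(0 < x < 1/2\). The mean value theorem gives
  \begin{align*}
    |Q(x, y) - Q_{0}(x, y)| = |R(y - x) - R(y + x)| &\leq Cx &&\text{for } 0 < y < \pi,\\
    0 < Q_{0}(x, y) &\leq Cxy^{s - 2} &&\text{for } y \geq 1.
  \end{align*}
  Since \(u'\) is integrable on \((0, \pi)\) and \(y^{2s - 3}\) is
  integrable on \((1, \infty)\), equation~\eqref{eq:derivative}
  becomes
  \begin{equation*}
    u(x)u'(x) = \nu s\int_{0}^{\infty}Q_{0}(x, y)y^{s - 1}V(y)\ dy + \mathcal{O}(x)
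    = \nu^{2}sx^{2s - 1}P[V](x) + \mathcal{O}(x).
  \end{equation*}
  The left-hand side equals \(\nu^{2}sx^{2s - 1}U(x)V(x)\).
\end{proof}

\begin{proposition}
  \label{prop:limit}
  We have \(W(x) \to 0\) as \(x \to 0^{+}\).
\end{proposition}
\begin{proof}
  The function \(\eta(z) = z - 1 - \log z\) is nonnegative and convex
  on \((0, \infty)\), and Lipschitz on \([z_{0}, \infty)\) for every
  \(z_{0} > 0\). Let \(E = \eta(V)\). Then \(E = 0\) on
  \([1, \infty)\), and \(0 \leq E \leq V + C\) by the lower bound for
  \(V\). From~\eqref{eq:U-V} and the boundedness of \(U\) we get
  \begin{equation}
    \label{eq:E}
    \int_{a}^{b}E\ \frac{dx}{x}
    \leq \int_{a}^{b}(U + C)\ \frac{dx}{x} + \frac{U(b) - U(a)}{s}
    \leq C\left(1 + \log\frac{b}{a}\right),\qquad 0 < a < b \leq 1.
  \end{equation}

  Both \(UV\) and \(P[V]\) are bounded away from zero on \((0, 1/2)\).
  Lemma~\ref{lemma:average} and Jensen's inequality therefore give,
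  a.e.\ on this interval,
  \begin{equation*}
    \eta(UV) \leq \eta(P[V]) + Cx^{2 - 2s} \leq P[E] + Cx^{2 - 2s}.
  \end{equation*}
  On the other hand, \(\log U \leq U - 1\) and~\eqref{eq:U-V} give
  \begin{equation*}
    \eta(UV) - \eta(V) = (U - 1)V - \log U \geq (U - 1)(V - 1) = W^{2} + \frac{x}{2s}(W^{2})'.
  \end{equation*}
  Combining the two, we arrive at
  \begin{equation}
    \label{eq:entropy}
    W^{2} + \frac{x}{2s}(W^{2})' \leq P[E] - E + Cx^{2 - 2s} \quad\text{a.e.\ on } (0, 1/2).
  \end{equation}

  We integrate~\eqref{eq:entropy} over \((\epsilon, 1/2)\) with
  respect to \(dx / x\). The terms \(\frac{x}{2s}(W^{2})'\) and
  \(Cx^{2 - 2s}\) give contributions that are bounded uniformly in
  \(\epsilon\). Since \(E \geq 0\) and \(k\) has integral one,
  Tonelli's theorem and~\eqref{eq:E} give
  \begin{equation*}
    \int_{\epsilon}^{1/2}P[E]\ \frac{dx}{x}
    \leq \int_{0}^{\infty}k(t)\int_{\epsilon t}^{\infty}E(y)\ \frac{dy}{y}\ dt
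    \leq \int_{\epsilon}^{1}E\ \frac{dy}{y} + C\int_{0}^{1}k(t)\left(1 + \log\frac{1}{t}\right)\ dt.
  \end{equation*}
  The last integral is finite, as \(k(t) = \mathcal{O}(t^{s})\) at
  zero. The contribution of \(P[E] - E\) is thus at most
  \(\int_{1/2}^{1}E\ dy / y + C\), which is finite by~\eqref{eq:E}.
  Letting \(\epsilon \to 0\) we conclude that
  \begin{equation}
    \label{eq:L2}
    \int_{0}^{1/2}W^{2}\ \frac{dx}{x} < \infty.
  \end{equation}

  Fix \(\lambda > 1\). By~\eqref{eq:L2} and the Cauchy-Schwarz
  inequality, the means of \(U\) with respect to \(dy / y\) over
  \([x / \lambda, x]\) and over \([x, \lambda x]\) tend to \(1\) as
  \(x \to 0\). When \(\lambda x \leq \pi\), the monotonicity of \(u\)
  gives \(U(x) \geq \lambda^{-s}U(y)\) for \(y\) in the first interval
  and \(U(x) \leq \lambda^{s}U(y)\) for \(y\) in the second. Hence
  \begin{equation*}
    \lambda^{-s} \leq \liminf_{x \to 0^{+}}U(x) \leq \limsup_{x \to 0^{+}}U(x) \leq \lambda^{s},
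  \end{equation*}
  and we let \(\lambda \to 1\).
\end{proof}

\section{Analysis of \(T\)}
\label{sec:T}
For a bounded continuous function \(f\) on \((0, \infty)\) let
\begin{equation*}
  T[f](x) = \frac{1}{\nu}\int_{0}^{\infty}\Phi(t)t^{s}f(xt)\ dt.
\end{equation*}
By~\eqref{eq:H-Phi}, equation~\eqref{eq:main} reads
\(\frac{1}{2}U^{2} = T[U]\). As \(T[1] = M(s) / \nu = \frac{1}{2}\),
we obtain the exact equation
\begin{equation}
  \label{eq:W}
  (I - T)W = -\tfrac{1}{2}W^{2} \quad\text{on } (0, \infty).
\end{equation}
To invert \(I - T\) we first bound the function \(M\)
from~\eqref{eq:M} on two vertical lines.

\begin{lemma}
  \label{lemma:symbol}
  If \(s \leq a < 2 - s\) and \(M(a) < \nu\), then
  \(\sup_{\xi \in \mathbb{R}}|M(a + i\xi)| < \nu\). This applies to
  \(a = s\) and to \(a = 1\).
\end{lemma}
\begin{proof}
  Denote the two factors in~\eqref{eq:M} by \(M_{1}\) and \(M_{2}\).
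  The beta integral
  \begin{equation*}
    M_{1}(\beta) = \frac{1}{\Gamma(s)}\int_{0}^{1}t^{\beta}(1 - t)^{s - 1}\ dt
  \end{equation*}
  shows that
  \(|M_{1}(a + i\xi)| \leq M_{1}(a) \leq M_{1}(s) =
  \nu\cos\left(\frac{\pi}{2}s\right)\). For the second factor we have
  \(M_{2}(a) > 0\) and
  \begin{equation*}
    |M_{2}(a + i\xi)|^{2}
    = \frac{\sin^{2}\left(\frac{\pi}{2}a\right) + \sinh^{2}\left(\frac{\pi}{2}\xi\right)}
    {\sin^{2}\left(\frac{\pi}{2}(a + s)\right) + \sinh^{2}\left(\frac{\pi}{2}\xi\right)}
    \leq \max\left(M_{2}(a)^{2}, 1\right).
  \end{equation*}
  Hence
  \(|M(a + i\xi)| \leq \max\left(M(a),
    \nu\cos\left(\frac{\pi}{2}s\right)\right)\), which proves the
  first claim.

  We know that \(M(s) = \nu / 2\). For \(a = 1\), the duplication
  formula and the beta integral give
  \begin{equation*}
    \frac{M(1)}{\nu} = \frac{\Gamma(1 + 2s)}{\Gamma(1 + s)\Gamma(2 + s)}
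    = \frac{2}{\pi}\int_{0}^{1}(4t)^{s}\sqrt{\frac{1 - t}{t}}\ dt.
  \end{equation*}
  The integral is a strictly convex function of \(s\), and the
  quotient of gamma functions equals \(1\) at \(s = 0\) and at
  \(s = 1\). Thus \(M(1) < \nu\) for \(0 < s < 1\).
\end{proof}

We combine this with the Beurling-Gelfand spectral radius formula,
see~\cite[Section 1.2 and Appendix D]{Rudin}. It states that the
convolution powers of any \(\sigma \in L^{1}(\mathbb{R})\) satisfy
\begin{equation}
  \label{eq:radius}
  \lim_{n \to \infty}\|\sigma^{*n}\|_{L^{1}}^{1/n}
  = \sup_{\xi \in \mathbb{R}}\left|\int_{\mathbb{R}}\sigma(\tau)e^{i\xi\tau}\ d\tau\right|.
\end{equation}
Our goal is \(W(x) = \mathcal{O}(x^{1 - s})\). In order to work with
quantities that are known to be finite, we use the norms
\begin{equation*}
  \|f\|_{\epsilon} = \sup_{x > 0}\frac{|f(x)|}{\epsilon + x^{1 - s}},\qquad \epsilon > 0.
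\end{equation*}

\begin{lemma}
  \label{lemma:inverse}
  There is a constant \(L\) such that
  \(\|f\|_{\epsilon} \leq L\|(I - T)f\|_{\epsilon}\) for all
  \(\epsilon > 0\) and all bounded continuous \(f\) on
  \((0, \infty)\).
\end{lemma}
\begin{proof}
  For \(a \in \{s, 1\}\) let
  \(\sigma_{a}(\tau) = \nu^{-1}\Phi(e^{\tau})e^{(1 + a)\tau}\). Then
  \(\sigma_{a} \in L^{1}(\mathbb{R})\) and
  \(\int\sigma_{a}(\tau)e^{i\xi\tau}\ d\tau = M(a + i\xi) / \nu\). By
  Lemma~\ref{lemma:symbol} and~\eqref{eq:radius}, the numbers
  \begin{equation*}
    q_{n} = \max\left(\|\sigma_{s}^{*n}\|_{L^{1}}, \|\sigma_{1}^{*n}\|_{L^{1}}\right)
  \end{equation*}
  decay exponentially, so \(L = 1 + \sum_{n \geq 1}q_{n}\) is finite.
  Since
  \begin{equation*}
    T^{n}[f](x) = \int_{\mathbb{R}}\sigma_{s}^{*n}(\tau)f(xe^{\tau})\ d\tau
    \quad\text{and}\quad
    \sigma_{s}^{*n}(\tau)e^{(1 - s)\tau} = \sigma_{1}^{*n}(\tau),
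  \end{equation*}
  we have \(\|T^{n}f\|_{\epsilon} \leq q_{n}\|f\|_{\epsilon}\) for
  every \(\epsilon\). The claim follows by letting \(n \to \infty\) in
  the identity \(f = T^{n}f + \sum_{j = 0}^{n - 1}T^{j}(I - T)f\).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
It remains to put the three steps together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let \(u \in X\) be a nonzero solution of~\eqref{eq:main}, which
  exists by Proposition~\ref{prop:existence}. Then \(\varphi = c - u\)
  is a continuous, even, \(2\pi\)-periodic solution
  of~\eqref{eq:wave} with \(\varphi(0) = c\). It is strictly
  decreasing on \([0, \pi]\) by Section~\ref{sec:bounds}.

  The function \(W\) is continuous and bounded on \((0, \infty)\). By
  Proposition~\ref{prop:limit} there is \(x_{0} > 0\) such that
  \(L|W| \leq 1\) on \((0, x_{0}]\). We apply
  Lemma~\ref{lemma:inverse} to~\eqref{eq:W} and treat \(x \leq x_{0}\)
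  and \(x > x_{0}\) separately, which gives
  \begin{equation*}
    \|W\|_{\epsilon} \leq \frac{L}{2}\|W^{2}\|_{\epsilon}
    \leq \frac{1}{2}\|W\|_{\epsilon} + \frac{L}{2}x_{0}^{s - 1}\|W\|_{L^{\infty}}^{2}.
  \end{equation*}
  As \(\|W\|_{\epsilon}\) is finite, it is at most
  \(Lx_{0}^{s - 1}\|W\|_{L^{\infty}}^{2}\) for every \(\epsilon > 0\).
  Letting \(\epsilon \to 0\) we get \(|W(x)| \leq Cx^{1 - s}\). Since
  \(u\) is even, this means that
  \begin{equation*}
    \left|\varphi(x) - c + \nu_{\alpha}|x|^{-\alpha}\right| = \nu|x|^{s}\,|W(|x|)| \leq C|x|
    \quad\text{for } x \neq 0. \qedhere
  \end{equation*}
\end{proof}

\begin{remark}
  \label{remark:exponent}
  Let \(p \in (s, 2 - s)\) satisfy \(M(p) < \nu\). With \(\sigma_{p}\)
  and \(x^{p - s}\) in place of \(\sigma_{1}\) and \(x^{1 - s}\), the
  same proof gives the remainder \(\mathcal{O}(|x|^{p})\). By
  continuity of \(M\), some \(p > 1\) is always allowed. The number
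  \(p_{\alpha}\) in~\cite[Section 4.1]{Dahne} is the smallest positive
  solution of \(M(s + p_{\alpha}) = \nu\). We therefore reach every
  exponent below \(-\alpha + p_{\alpha}\), which is the exponent of
  the second term in the approximate solution used there.
\end{remark}

\appendix

\section{Computing the integrals in Lemma~\ref{lemma:integrals}}
\label{sec:integrals}
Direct integration shows that, for \(y \geq 0\),
\begin{equation}
  \label{eq:primitive}
  \int_{y}^{\infty}\Phi(t)\ dt
  = \frac{\kappa}{s}\left(2y^{s} - (1 + y)^{s} + \sign(1 - y)|1 - y|^{s}\right)
  = \int_{0}^{1}Q_{0}(x, y)\ dx.
\end{equation}
In particular \(\int_{0}^{\infty}\Phi(t)\ dt = 0\). Together
with~\eqref{eq:riesz} this gives, for \(\xi > 0\),
\begin{equation}
  \label{eq:Phi-cos}
  \int_{0}^{\infty}\Phi(t)(1 - \cos(\xi t))\ dt
  = \kappa\int_{\mathbb{R}}\left(|t|^{s - 1} - |t - 1|^{s - 1}\right)\cos(\xi t)\ dt
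  = \xi^{-s}(1 - \cos\xi).
\end{equation}
Let \(g(\beta) = \Gamma(1 + \beta)\sin\left(\frac{\pi}{2}\beta\right)\)
and recall the classical formula
\begin{equation*}
  \int_{0}^{\infty}\frac{1 - \cos(\xi t)}{\xi^{1 + \beta}}\ d\xi = \frac{\pi t^{\beta}}{2g(\beta)},
  \qquad t > 0,\ 0 < \real\beta < 2.
\end{equation*}
For \(0 < \real\beta < 2 - s\) we multiply~\eqref{eq:Phi-cos} by
\(\xi^{-1 - \beta}\) and integrate in \(\xi\). Fubini's theorem
applies because \(\Phi(t)t^{\real\beta}\) is integrable, and we get
\(M(\beta) = g(\beta) / g(\beta + s)\). This is~\eqref{eq:M}.

Taking \(\beta = s\) gives
\begin{equation*}
  2M(s) = \frac{2g(s)}{g(2s)} = \frac{\Gamma(1 + s)}{\Gamma(1 + 2s)\cos\left(\frac{\pi}{2}s\right)},
\end{equation*}
which is the second quotient in~\eqref{eq:nu}. It also equals the
first, since the reflection formula can be written as
\(\Gamma(-z)\cos\left(\frac{\pi}{2}z\right) = -\pi / (2g(z))\).

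Finally, \(k\) is positive because \(Q_{0}\) is. We
multiply~\eqref{eq:primitive} by \(sy^{s - 1}\) and integrate over
\(y > 0\). Fubini's theorem on the left, and Tonelli's theorem with
the substitution \(y = xt\) on the right, give
\begin{equation*}
  \frac{\nu}{2} = M(s) = \nu\int_{0}^{1}sx^{2s - 1}\ dx\int_{0}^{\infty}k(t)\ dt
  = \frac{\nu}{2}\int_{0}^{\infty}k(t)\ dt.
\end{equation*}
Hence \(k\) has integral one, and Lemma~\ref{lemma:integrals} is
proved.

\begin{thebibliography}{99}

\bibitem{AFT}
C.~J. Amick, L.~E. Fraenkel and J.~F. Toland,
\emph{On the Stokes conjecture for the wave of extreme form},
Acta Math. 148 (1982), 193--214.

\bibitem{BD}
G.~Bruell and R.~N. Dhara,
\emph{Waves of maximal height for a class of nonlocal equations with homogeneous symbols},
arXiv:1810.00248.

\bibitem{Dahne}
J.~Dahne,
\emph{Highest cusped waves for the fractional KdV equations},
arXiv:2308.16579.

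\bibitem{DG}
J.~Dahne and J.~G\'omez-Serrano,
\emph{Highest cusped waves for the Burgers-Hilbert equation},
arXiv:2205.00802.

\bibitem{EMV}
M.~Ehrnstr\"om, O.~I.~H. M\ae{}hlen and K.~Varholm,
\emph{On the precise cusped behaviour of extreme solutions to Whitham-type equations},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 42 (2025), 125--162.

\bibitem{EW}
M.~Ehrnstr\"om and E.~Wahl\'en,
\emph{On Whitham's conjecture of a highest cusped wave for a nonlocal dispersive equation},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019), 1603--1637.

\bibitem{EGV}
A.~Enciso, J.~G\'omez-Serrano and B.~Vergara,
\emph{Convexity of Whitham's highest cusped wave},
arXiv:1810.10935.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
2nd ed., Springer, 1983.

\bibitem{HX}
F.~Hildrum and J.~Xue,
\emph{Periodic H\"older waves in a class of negative-order dispersive equations},
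arXiv:2202.07363.

\bibitem{KN}
G.~Keady and J.~Norbury,
\emph{On the existence theory for irrotational water waves},
Math. Proc. Cambridge Philos. Soc. 83 (1978), 137--157.

\bibitem{Lien}
R.~\O{}. Lien,
\emph{Higher-order estimates of highest waves of the Whitham equation},
arXiv:2609.24447.

\bibitem{MMP}
P.~Michel, S.~Mischler and B.~Perthame,
\emph{General relative entropy inequality: an illustration on growth models},
J. Math. Pures Appl. 84 (2005), 1235--1260.

\bibitem{Orke}
M.~C. \O{}rke,
\emph{Highest waves for fractional Korteweg--De Vries and Degasperis--Procesi equations},
arXiv:2201.13159.

\bibitem{Rudin}
W.~Rudin,
\emph{Fourier Analysis on Groups},
Interscience, 1962.

\end{thebibliography}

\end{document}
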